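\documentclass[11pt, a4paper, oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[DIV=11, headinclude=true]{typearea}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
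\numberwithin{equation}{section}

\title[The almost sure Eagleson Theorem]{The almost sure version of
Eagleson's Theorem without growth assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gouëzel showed that an almost sure limit theorem with rate $r$ for the
Birkhoff sums of a function $f$ passes from an ergodic invariant probability
measure to all absolutely continuous ones, provided $f\circ T^n=o(r(n))$. We
determine, in terms of the map and of the distribution of $f$, when this
assumption can be dropped. For maps with completely positive entropy a
logarithmic moment suffices, whatever the rate: the measures can even be
coupled so that the difference of the Birkhoff sums converges. For a general
ergodic map, the exact obstruction is the trivial, the Pinsker or the tail
$\sigma$-algebra, according as the distribution is bounded, unbounded with
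finite entropy, or of infinite entropy.
\end{abstract}

\maketitle

Consider an ergodic map $T$ preserving a probability measure $m$, and the
Birkhoff sums $S_nf=\sum_{k<n}f\circ T^k$ of a measurable function $f$. By a
theorem of Eagleson~\cite{eagleson}, a distributional limit of $S_nf/B_n$ is
unchanged if the starting point is drawn from a probability measure $m'\ll m$
instead of $m$. Nothing is required of $f$, and the only condition on $B_n$
is that it tends to infinity. We refer to~\cite{zweimuller, hafouta, AHF} for
extensions.

The corresponding question for almost sure limit theorems, in which $S_nf$ is
coupled with another process up to an error $o(r(n))$, arose from the work of
Melbourne and Nicol~\cite{MN}. Korepanov~\cite{korepanov} answered it for
bounded observables of nonuniformly expanding maps and a class of regular
initial measures. Gouëzel~\cite{gouezel} then treated all ergodic maps and all
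absolutely continuous measures, under the growth assumption
\begin{equation}
\label{eq:growth}\tag{G}
  f(T^nx)=o(r(n))\quad\text{for almost every $x$.}
\end{equation}
He couples the two measures so that the orbits merge after a time lag (a
shift-coupling, in the language of~\cite{AT}), and~\eqref{eq:growth} absorbs
the error created by the lag. This assumption has no counterpart in
Eagleson's Theorem. For a general $f\in L^p$, it restricts the result to
errors $o(n^{1/p})$ or larger.

In this note we find out when~\eqref{eq:growth} is superfluous. If $T$ has
completely positive entropy and $\log(1+\abs{f})$ is integrable, we couple
any two absolutely continuous measures so that $S_nf(x)-S_nf(y)$ converges.
Thus the error is $O(1)$, although $f$ is unbounded and has no regularity.
On the other hand, the unrestricted almost sure analogue of Eagleson's Theorem
is false for every map which is not exact. Both facts are part of a necessary
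and sufficient condition, valid for every ergodic map, every distribution of
$f$ and every pair of absolutely continuous initial measures. It is stated in
Section~\ref{sec:statements}. Sufficiency is proved in
Section~\ref{sec:finite}, and necessity in Section~\ref{sec:generic}.

Section~\ref{sec:finite} builds on the exact coupling theorem of
Goldstein~\cite{goldstein} and on a construction of Rokhlin and
Sinai~\cite{RS}, which Blanchard, Host and Ruette~\cite{BHR} used to produce
asymptotic pairs. Knowing that two orbits are asymptotic gives no bound on
the difference of their Birkhoff sums, and we will run this construction in a
compact extension which keeps track of the rounding errors. For related work
on the tail behavior of integer-valued stationary sums, see Berbee and den
Hollander~\cite{BdH}.

\section{Changing the initial measure}
\label{sec:statements}

Throughout, $(X,\cB,m)$ is a standard probability space without atoms, and $T$
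is an ergodic probability-preserving map of $X$, invertible or not. A
\emph{rate} is a sequence of positive numbers $r(n)$ tending to infinity. Let
$W=(W_n)$ be a real process, identified with its law. The Birkhoff sums of $f$
satisfy the almost sure limit theorem with limit $W$ and rate $r$ for a
measure $m_1$ if $m_1$ can be coupled with $W$ so that $S_nf-W_n=o(r(n))$
almost surely. We write
\[
  \Delta_nf(x,y)=S_nf(x)-S_nf(y).
\]

\begin{definition}
Two probability measures on $X$ are $(f,r)$-equivalent if they have a coupling
under which $\Delta_nf=o(r(n))$ almost surely. The pair $(f,r)$ has the almost
sure Eagleson property if all the probability measures which are absolutely
continuous with respect to $m$ are $(f,r)$-equivalent.
\end{definition}

Couplings on standard spaces can be composed, see for
instance~\cite[Lemma~A.1]{korepanov}. It follows that two measures are
$(f,r)$-equivalent if and only if $S_nf$ satisfies the same almost sure limit
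theorems with rate $r$ for both. (For the ``if'' part, take for $W$ the
Birkhoff sums under one of the measures.) In these terms,
\cite[Corollary~1.3]{gouezel} says that~\eqref{eq:growth} implies the almost
sure Eagleson property.

Let $\cT=\bigcap_nT^{-n}\cB$ be the tail $\sigma$-algebra. Let $\Pi$ be the
Pinsker $\sigma$-algebra, made of the sets $A$ such that $T$ has zero entropy
with respect to the partition $\{A,A^c\}$. We use two classical facts, valid
modulo null sets: $\Pi\subset\cT$, and $\Pi$ contains
$\bigcap_n\bigvee_{j\geq n}T^{-j}P$ for every finite partition $P$.
See~\cite{RS} or~\cite[Chapter~18]{glasner}, applied to the natural extension.
The map is \emph{exact} if $\cT$ is trivial, and has \emph{completely
positive entropy} if $\Pi$ is trivial. For invertible maps, the latter is the
$K$-property.

The entropy of a probability measure $\nu$ on $\R$ will be that of its integer
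part:
\[
  H(\nu)=-\sum_{j\in\Z}q_j\log q_j,\qquad q_j=\nu([j,j+1)).
\]
It is finite if $\int\log(1+\abs{t})\dd\nu(t)<\infty$, since
$H(\nu)\leq-\sum q_j\log p_j$ for the probability vector $p_j=c/(1+j^2)$. Set
\[
  \cF_\nu=\begin{cases}
  \{\emptyset,X\}&\text{if $\nu$ has bounded support,}\\
  \Pi&\text{if $\nu$ has unbounded support and $H(\nu)<\infty$,}\\
  \cT&\text{if $H(\nu)=\infty$.}
  \end{cases}
\]
Here is our main result.

\begin{thm}
\label{thm:main}
Let $\nu$ be a probability measure on $\R$, and let $m_1,m_2\ll m$ be
probability measures. The following conditions are equivalent.
\begin{enumerate}
\item The measures $m_1$ and $m_2$ coincide on $\cF_\nu$.
\item For every $f$ with distribution $\nu$ under $m$, there is a coupling of
$m_1$ and $m_2$ under which $\sup_n\abs{S_nf(x)-S_nf(y)}<\infty$ almost
surely.
\item For every $f$ with distribution $\nu$ under $m$ and every rate $r$, the
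measures $m_1$ and $m_2$ are $(f,r)$-equivalent.
\end{enumerate}
\end{thm}

A $\sigma$-algebra is trivial exactly when all absolutely continuous
probability measures coincide on it. This gives the complete list of the
cases where no growth assumption is needed.

\begin{cor}
\label{cor:list}
The almost sure Eagleson property holds for all functions with distribution
$\nu$ and all rates if and only if at least one of the following is true:
\begin{enumerate}
\item $\nu$ has bounded support;
\item $T$ has completely positive entropy and $H(\nu)<\infty$;
\item $T$ is exact.
\end{enumerate}
\end{cor}

The first case is due to Gouëzel, and the third one follows at once from
Theorem~\ref{thm:exact} below. What is new is the second case, and the fact
that there are no others. The second case includes all integrable observables
of mixing Anosov diffeomorphisms with Gibbs measures, or of dispersing
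billiards. As these maps are invertible, distinct points with merging orbits
always have a nonzero lag.

One can also prescribe the rate. The next theorem shows that the
counterexamples are not confined to very slow rates, and that the condition on
$\nu$ which ensures~\eqref{eq:growth} is optimal for every map with a
nonconstant eigenfunction.

\begin{thm}
\label{thm:fixed}
Fix a nondecreasing rate $r$ and a probability measure $\nu$ on $\R$.
\begin{enumerate}
\item Suppose that $T$ has completely positive entropy but is not exact, and
that $r(n)=O(K^n)$ for some $K$. Then $(f,r)$ has the almost sure Eagleson
property for all $f$ with distribution $\nu$ if and only if $H(\nu)<\infty$.
\item Suppose that $T$ is not weakly mixing. Then $(f,r)$ has the almost sure
Eagleson property for all $f$ with distribution $\nu$ if and only if
$\sum_n\nu(\abs{t}>cr(n))<\infty$ for all $c>0$.
\end{enumerate}
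\end{thm}

For weakly mixing maps with nontrivial Pinsker algebra and unbounded $\nu$,
Corollary~\ref{cor:list} shows that the property fails for some rates. We do
not determine which ones.

We will rely on the following result, see~\cite{goldstein}
or~\cite[Chapter~4]{thorisson}. It is usually stated for the laws of the
sequence $(\zeta_n)$, and the coupling lifts to $\Omega$ by composition.

\begin{thm}[Exact coupling]
\label{thm:exact}
Let $\mu_1,\mu_2$ be probability measures on a standard space $\Omega$, and
let $\zeta_n$ be measurable maps from $\Omega$ to standard spaces. If $\mu_1$
and $\mu_2$ coincide on $\bigcap_n\sigma(\zeta_j,\,j\geq n)$, they have a
coupling under which, almost surely, $\zeta_n(\omega_1)=\zeta_n(\omega_2)$ for
all large $n$.
\end{thm}

The statements above concern all limit processes at once. Before proving them,
we record a simple complement. When the limit is a random walk, such as a
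Brownian motion or a stable Lévy process at integer times, \eqref{eq:growth}
can be dropped for every ergodic map.

\begin{prop}
Let $f$ be measurable, let $r$ be a rate with $r(n+1)=O(r(n))$, and let
$W_n=\omega_0+\dots+\omega_{n-1}$ have independent identically distributed
increments. If $S_nf$ satisfies the almost sure limit theorem with limit $W$
and rate $r$ for one probability measure $m_1\ll m$, it satisfies it for every
probability measure $m_2\ll m$.
\end{prop}
\begin{proof}
Let $\pi$ be the law of $(\omega_j)$, let $\sigma$ be the shift, and let
$\rho$ be a coupling of $m_1$ and $\pi$ carried by the set
$Z=\{S_nf-W_n=o(r(n))\}$. The assumption on $r$ shows that $T\times\sigma$
maps $Z$ into itself. Hence
$\bar\rho=\sum_{k\geq0}2^{-k-1}(T\times\sigma)^k_*\rho$ is carried by $Z$. Its
second marginal is $\pi$. Its first marginal $\bar m$ is equivalent to $m$,
because $\bigcup_kT^{-k}E$ has full measure whenever $m(E)>0$. Multiplying
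$\bar\rho$ by $\dd m_2/\dd\bar m$, we get a coupling carried by $Z$ between
$m_2$ and some $\pi'\ll\pi$. By Kolmogorov's zero-one law and
Theorem~\ref{thm:exact}, we can couple $\pi'$ and $\pi$ so that the increments
eventually agree. The composition of these two couplings is carried by $Z$.
\end{proof}

\section{Observables of finite entropy}
\label{sec:finite}

The coupling we construct does more than Theorem~\ref{thm:main} requires. It
handles countably many functions at the same time, hence also vector-valued
observables, and it gives convergence rather than boundedness.

\begin{thm}
\label{thm:coupling}
Let $m_1,m_2\ll m$ be probability measures which coincide on $\Pi$. Let
$f_1,f_2,\dotsc$ be functions whose distributions under $m$ have finite
entropy. There is a coupling of $m_1$ and $m_2$ such that, for almost every
$(x,y)$ and every $i$, the series
\[
  \sum_{n\geq0}\bigl(f_i(T^nx)-f_i(T^ny)\bigr)
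\]
converges.
\end{thm}

One cannot ask that the sum be zero. If $f=u-u\circ T$ with $u$ bounded, the
Cesàro averages of $\Delta_nf(x,y)$ tend to $u(x)-u(y)$, and $u$ may have
different distributions under $m_1$ and $m_2$.

\begin{proof}[Proof of $(1)\Rightarrow(2)\Rightarrow(3)$ in
Theorem~\ref{thm:main}]
Assume (1). If $\nu$ has bounded support, we use the coupling
of~\cite[Theorem~1.2]{gouezel}, under which almost every $(x,y)$ satisfies
$T^kx=T^ly$ for some $k,l$. Then
$\abs{\Delta_nf(x,y)}\leq2(k+l)\norm{f}_\infty$. If $\nu$ is unbounded with
finite entropy, we use Theorem~\ref{thm:coupling}. If $H(\nu)=\infty$,
Theorem~\ref{thm:exact} with $\zeta_n=T^n$ gives a coupling under which
$\Delta_nf$ is eventually constant. This proves (2), which implies (3) as
rates tend to infinity.
\end{proof}

The proof of Theorem~\ref{thm:coupling} takes place in an extension of $X$.
In the next three lemmas, $(\Omega,\mu,\tau)$ is any probability-preserving
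extension of $(X,m,T)$, possibly not ergodic. Functions and partitions on $X$
are lifted to $\Omega$, and $\norm{\cdot}$ is the norm of $L^1(\mu)$. For a
countable partition $P$ of $\Omega$ we set
$P_a^b=\bigvee_{a\leq j<b}\tau^{-j}P$. If $H(P)<\infty$, we write
\[
  h(P)=\lim H(P_0^n)/n=H(P\mid P_1^\infty).
\]
The first lemma is a form of Pinsker's formula. We include its proof.

\begin{lem}
\label{lem:pinsker}
Let $P,Q$ be partitions with finite entropy. Let $N\geq1$, let $P'$ be a
partition coarser than $P_0^N$, and set $\cA=P'\vee P_N^\infty$. If $v$ is
integrable and $P_0^\infty$-measurable, then
$\E(v\mid\cA\vee Q_n^\infty)\to\E(v\mid\cA)$ in $L^1$.
\end{lem}
\begin{proof}
Replacing $Q$ with $P\vee Q$ does not change $\cA\vee Q_n^\infty$ for
$n\geq N$, so we may assume that $Q$ refines $P$. The sequence
$b_n=H(P\mid P_1^\infty\vee Q_n^\infty)$ is nondecreasing and bounded by
$h(P)$. The chain rule gives $H(P_0^n\mid Q_n^\infty)=b_1+\dots+b_n$, whence
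\[
  nh(Q)=H(Q_0^n\mid Q_n^\infty)\leq b_1+\dots+b_n+H(Q_0^n)-H(P_0^n).
\]
Dividing by $n$, we find that $b_n\to h(P)$. Therefore
\[
  H(P_0^N\mid P_N^\infty)-H(P_0^N\mid P_N^\infty\vee Q_n^\infty)
  =\sum_{j=0}^{N-1}(h(P)-b_{n-j})\to0.
\]
The left hand side is the sum of the two nonnegative terms
\[
  H(P'\mid P_N^\infty)-H(P'\mid P_N^\infty\vee Q_n^\infty)
  \quad\text{and}\quad
  H(P_0^N\mid\cA)-H(P_0^N\mid\cA\vee Q_n^\infty),
\]
so the second one tends to $0$. Let $\cA'=\bigcap_n(\cA\vee Q_n^\infty)$. As
$\cA\subset\cA'\subset\cA\vee Q_n^\infty$, we obtain
$H(P_0^N\mid\cA')=H(P_0^N\mid\cA)$. By strict concavity of $-t\log t$, this
forces $\mu(C\mid\cA')=\mu(C\mid\cA)$ for each atom $C$ of $P_0^N$. Hence
$\E(v\mid\cA')=\E(v\mid\cA)$ when $v$ is the product of $1_C$ and a bounded
$\cA$-measurable function. Such products span a dense subspace of
$L^1(P_0^\infty)$, so the equality holds for all $v$. The reverse martingale
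theorem finishes the proof.
\end{proof}

From now on, $w\in L^1(m)$ is a function with $\E(w\mid\Pi)=0$. The next lemma
reflects the known fact that a factor is relatively independent of the Pinsker
algebra of an extension, over its own Pinsker algebra (see~\cite{GTW}).

\begin{lem}
\label{lem:one}
If $Q$ is a partition of $\Omega$ with finite entropy, then
$\norm{\E(w\mid Q_n^\infty)}\to0$.
\end{lem}
\begin{proof}
Let $\epsilon>0$. Choose a finite partition $P$ of $X$ and a $P$-measurable
function $v$ with $\norm{w-v}\leq\epsilon$. Then
$\norm{\E(v\mid\Pi)}\leq\epsilon$. Since $\bigcap_NP_N^\infty\subset\Pi$, we
can fix $N$ with $\norm{\E(v\mid P_N^\infty)}\leq2\epsilon$.
Lemma~\ref{lem:pinsker} with $P'$ trivial gives
\[
  \limsup_n\norm{\E(w\mid Q_n^\infty)}
  \leq\epsilon+\lim_n\norm{\E(v\mid P_N^\infty\vee Q_n^\infty)}
  \leq3\epsilon.\qedhere
\]
\end{proof}

To deal with infinitely many partitions, we delay them more and more,
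following~\cite{RS, BHR}.

\begin{lem}
\label{lem:many}
Let $Q(1),Q(2),\dotsc$ be an increasing sequence of partitions of $\Omega$
with finite entropy. There are integers $1\leq n_1<n_2<\dotsb$ such that the
$\sigma$-algebras $\cH_k=\bigvee_{i\geq k}Q(i)_{n_i}^\infty$ satisfy
$\norm{\E(w\mid\cH_k)}\to0$.
\end{lem}
\begin{proof}
Let $w_k=\E(w\mid Q(k)_0^\infty)$ and
$\cA_{k,l}=\bigvee_{k\leq i\leq l}Q(i)_{n_i}^\infty$. We choose $n_l$ by
induction, in such a way that
\begin{equation}
\label{eq:induction}
  \norm{\E(w_k\mid\cA_{k,l})}<1/k\quad\text{for all $k\leq l$.}
\end{equation}
For $k=l$, the left hand side is $\norm{\E(w\mid Q(l)_{n_l}^\infty)}$, which
is small for large $n_l$ by Lemma~\ref{lem:one}. For $k<l$, set $P=Q(l-1)$ and
$N=n_{l-1}$. Then $w_k$ is $P_0^\infty$-measurable, and
$\cA_{k,l-1}=P'\vee P_N^\infty$ where $P'=\bigvee_{k\leq i<l}Q(i)_{n_i}^{N}$
is coarser than $P_0^N$. By Lemma~\ref{lem:pinsker}, the left hand side
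of~\eqref{eq:induction} tends to $\norm{\E(w_k\mid\cA_{k,l-1})}<1/k$ when
$n_l\to\infty$. Thus any large enough $n_l$ is suitable.

Letting $l\to\infty$ in~\eqref{eq:induction}, we get
$\norm{\E(w_k\mid\cH_k)}\leq1/k$. The martingale $w_k$ converges in $L^1$ to
$w_\infty=\E(w\mid\bigvee_iQ(i)_0^\infty)$, and this last $\sigma$-algebra
contains $\cH_k$. Hence
\[
  \norm{\E(w\mid\cH_k)}=\norm{\E(w_\infty\mid\cH_k)}
  \leq1/k+\norm{w_\infty-w_k}\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
Enumerate the functions $pf_i$, for integers $p,i\geq1$, as
$g_1,g_2,\dotsc$. We round them to integers, carrying each remainder over to
the next step so that the errors do not accumulate. Let
$\Omega=X\times[0,1)^\N$, let $\mu$ be the product of $m$ and of Lebesgue
measures, and set
\[
  \tau(x,u)=\bigl(Tx,(u_k+g_k(x)\bmod1)_{k}\bigr),\qquad
  \xi_k(x,u)=\lfloor u_k+g_k(x)\rfloor.
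\]
The map $\tau$ preserves $\mu$, and
\begin{equation}
\label{eq:carry}
  g_k=\xi_k+u_k\circ\tau-u_k.
\end{equation}
If $g_k=pf_i$, then $\xi_k$ takes at most $p+1$ values on each level set of
$\lfloor f_i\rfloor$. The partition $Q(k)$ generated by $\xi_1,\dots,\xi_k$
has therefore finite entropy.

Let $w$ be the difference of the densities of $m_1$ and $m_2$. By assumption
$\E(w\mid\Pi)=0$, and Lemma~\ref{lem:many} provides times $n_l$. Let
$\mu_1,\mu_2$ be the products of $m_1,m_2$ with Lebesgue measures. Since
$\mu_1-\mu_2=w\mu$, they coincide on $\bigcap_k\cH_k$. This is the tail
$\sigma$-algebra of the sequence
\[
  \zeta_l=(\xi_k\circ\tau^n)_{k\leq l,\ n\geq n_l}.
\]
By Theorem~\ref{thm:exact}, there is a coupling of $\mu_1$ and $\mu_2$ under
which, almost surely, $\zeta_l(\omega_1)=\zeta_l(\omega_2)$ for all large $l$.
In particular, for each $k$, we have
$\xi_k(\tau^n\omega_1)=\xi_k(\tau^n\omega_2)$ for all large $n$.

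Let $x,y\in X$ be the projections of $\omega_1,\omega_2$.
Summing~\eqref{eq:carry} along both orbits, we see that
$\abs{\Delta_{n'}g_k(x,y)-\Delta_ng_k(x,y)}\leq2$ when $n$ and $n'$ are large.
In other words, for all $i$ and $p$,
\[
  \limsup_{n,n'\to\infty}\abs{\Delta_{n'}f_i(x,y)-\Delta_nf_i(x,y)}\leq2/p.
\]
So $\Delta_nf_i(x,y)$ is a Cauchy sequence, and the law of $(x,y)$ is the
required coupling.
\end{proof}

\section{Generic observables}
\label{sec:generic}

We now show that the conditions of Section~\ref{sec:statements} are necessary.
Let $\cM_\nu$ be the set of functions with distribution $\nu$, up to almost
everywhere equality, with the distance $m(f\neq g)$. It is nonempty as $m$ has
no atom. It is complete, since a Cauchy sequence has a subsequence which is
eventually constant at almost every point. A property is \emph{generic} if it
holds on a dense $G_\delta$ subset of $\cM_\nu$. It can then be obtained from
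any function in $\cM_\nu$ by a modification on a set of arbitrarily small
measure.

The next theorem says that a rough knowledge of the Birkhoff sums of a generic
function reveals the position of the starting point with respect to
$\cF_\nu$. Its first part is in the spirit of the existence of topological
models without proper asymptotic pairs for zero entropy maps,
see~\cite{hochman}.

\begin{thm}
\label{thm:generic}
Assume that $\nu$ has unbounded support, and let $A_1,A_2,\dotsc\in\cF_\nu$.
For generic $f\in\cM_\nu$, there are a rate $r$ and a set $X_f$ of full
measure with the following property. Let $x,y\in X_f$ satisfy $x\in A_i$ and
$y\notin A_i$ for some $i$.
\begin{enumerate}
\item If $H(\nu)<\infty$, then $\limsup\abs{\Delta_nf(x,y)}/r(n)>0$.
\item If $H(\nu)=\infty$, then $\limsup\abs{\Delta_nf(x,y)}^{1/n}=\infty$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of $(3)\Rightarrow(1)$ in Theorem~\ref{thm:main}, and of
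Theorem~\ref{thm:fixed}(1)]
Suppose that $m_1$ and $m_2$ differ on $\cF_\nu$. Then $\nu$ has unbounded
support, and $m_1(A)>m_2(A)$ for some $A\in\cF_\nu$. Take $f$ given by
Theorem~\ref{thm:generic} for this set. Any coupling of $m_1$ and $m_2$ gives
positive mass to $(A\cap X_f)\times(X_f\setminus A)$. Hence the two measures
are not $(f,r)$-equivalent, for some rate $r$ if $H(\nu)<\infty$, and for
every rate of at most exponential growth if $H(\nu)=\infty$. This completes
the proof of Theorem~\ref{thm:main}.

In Theorem~\ref{thm:fixed}(1), sufficiency is contained in
Theorem~\ref{thm:main}. Necessity follows from what we have just proved, with
$A$ a nontrivial set in $\cT$, $m_1=m(\cdot\mid A)$ and $m_2=m$.
\end{proof}

Theorem~\ref{thm:generic} will follow from Baire's Theorem, applied to the
following condition.

\begin{definition}
Let $A,A'$ be measurable sets, let $R=(R_n)_{n\geq1}$ be a positive sequence
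and let $\epsilon\in(0,1)$. A function $f$ is $(R,\epsilon)$-separating for
$(A,A')$ if there are an integer $N$ and a set $G$ with $m(G)>1-\epsilon$ such
that, for all $x\in G\cap A$ and $y\in G\cap A'$, one has
$\abs{f(T^nx)-f(T^ny)}>R_n$ for some $1\leq n\leq N$.
\end{definition}

This condition is open in $\cM_\nu$: for $g$ close to $f$, remove
$\bigcup_{n\leq N}T^{-n}\{f\neq g\}$ from $G$. We can also remove from $G$ the
points whose orbit meets a given null set, so we will treat almost everywhere
identities as if they held everywhere. The point is to prove density. The
following lemma lets us place rare values of $f$ wherever we want.

\begin{lem}
\label{lem:rearrange}
Let $V_1,\dots,V_p$ be disjoint Borel subsets of $\R$, with union $V$. Let
$Y\subset X$ satisfy $m(Y)\geq\nu(V)$, and let $E_1,\dots,E_p$ be disjoint
subsets of $Y$ with $m(E_i)\leq\nu(V_i)$. Within distance $2\nu(V)$ of any
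$f_0\in\cM_\nu$, there is $f\in\cM_\nu$ with $E_i\subset f^{-1}(V_i)\subset Y$
for all $i$.
\end{lem}
\begin{proof}
Enlarge the sets $E_i$ inside $Y$, keeping them disjoint, so that
$m(E_i)=\nu(V_i)$. The sets $E=\bigcup E_i$ and $F=f_0^{-1}(V)$ have the same
measure. As $m$ has no atom, we can define $f$ on $E_i$ so that it sends
$m|_{E_i}$ to $\nu|_{V_i}$, and on $F\setminus E$ so that it is distributed as
$f_0$ is on $E\setminus F$. Elsewhere we set $f=f_0$. Then $f$ sends
$m|_{E^c}$ to $\nu|_{V^c}$, and the conclusions follow.
\end{proof}

We need two more standard tools. The first is Rokhlin's Lemma: for $h\geq1$
and $\delta>0$, there is a set $B$ such that the levels $T^{-j}B$,
$0\leq j<h$, are disjoint and cover a set of measure $>1-\delta$. No
invertibility is required. Indeed, if $e\geq0$ is the entrance time into a set
of measure in $(0,\delta/h)$, one can take $B=\{e\in\{h,2h,\dots\}\}$.

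Secondly, if $A\in\cT$, then $1_A$ can be written as $a_{-n}\circ T^n$ for
every $n$, and $a_{-n}$ is unique almost everywhere. We get in this way
functions
\begin{equation}
\label{eq:past}
  a_i:X\to\{0,1\}\quad(i\in\Z),\qquad a_0=1_A,\qquad a_{i+1}=a_i\circ T.
\end{equation}

We begin with the Pinsker algebra. There are so few itineraries that they can
be encoded in the positions of two rare symbols.

\begin{lem}
\label{lem:dense_pinsker}
Assume that $\nu$ has unbounded support, that $A\in\Pi$ and that $R$ is
constant. Then the $(R,\epsilon)$-separating functions for $(A,A^c)$ are dense
in $\cM_\nu$.
\end{lem}
\begin{proof}
There are intervals $V_0,V_1$ at distance $>R$ from each other, whose measures
are positive and arbitrarily small. Let $\beta=\min(\nu(V_0),\nu(V_1))/4$. By
Lemma~\ref{lem:rearrange}, it is enough to find disjoint sets $E_0,E_1$ with
$m(E_0\cup E_1)\leq4\beta$, an integer $N$ and a set $G$ with
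$m(G)>1-\epsilon$, such that any $x\in G\cap A$ and $y\in G\setminus A$
satisfy $T^nx\in E_0$ and $T^ny\in E_1$ for some $1\leq n\leq N$.

Take a Rokhlin tower of large height $h$, with $\delta=\epsilon/3$.
Using~\eqref{eq:past}, give to $x\in T^{-j}B$ the label
\[
  \lambda(x)=(j,\alpha),\qquad\alpha=(a_{-i}(T^jx))_{0\leq i<h}\in\{0,1\}^h,
\]
and give one additional label to the points outside the tower. If
$\lambda(x)=(j,\alpha)$, then $1_A(x)=\alpha_j$, and
$\lambda(T^nx)=(j-n,\alpha)$ for $0\leq n\leq j$. The label of $x$ is
determined by its level and by $(a_i(x))_{\abs{i}<h}$. As $A\in\Pi$, this
gives
\[
  H(\lambda)\leq\log(h+1)+H\bigl((a_i)_{\abs{i}<h}\bigr)=o(h).
\]
Set $N=\lfloor\epsilon h/3\rfloor$ and $\gamma=\beta^2\epsilon/20$. Let
$\Lambda$ be the set of labels $(j,\alpha)$ with $j\geq N$ which have
probability at least $e^{-\gamma h}$, and let $G=\lambda^{-1}(\Lambda)$. Then
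$\#\Lambda\leq e^{\gamma h}$. By Markov's inequality for the information
function of $\lambda$, we have for large $h$
\[
  m(G^c)\leq\frac{\epsilon}{3}+\frac{N}{h}+\frac{H(\lambda)}{\gamma h}
  <\epsilon.
\]

Color the pairs $(j,\alpha)$ independently at random: each one gets the color
$0$ with probability $\beta$, the color $1$ with probability $\beta$, and no
color otherwise. Let $E_c$ be the set of points whose label has color $c$.
With probability at least $1/2$, we have $m(E_0\cup E_1)\leq4\beta$.

Fix distinct $(j,\alpha),(j',\alpha')\in\Lambda$. Each of the couples
$((j-n,\alpha),(j'-n,\alpha'))$, $1\leq n\leq N$, consists of two distinct
labels, and shares a label with at most two other such couples. We can thus
select $N/3$ or more disjoint couples, and the probability that none is
colored $(0,1)$ is at most $e^{-\beta^2N/3}$. The probability that this
happens for some pair of elements of $\Lambda$ is at most
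$e^{2\gamma h-\beta^2N/3}$, which tends to $0$ as $h\to\infty$. So there is a
coloring for which it never happens, and $m(E_0\cup E_1)\leq4\beta$. It is
suitable, since points of $G\cap A$ and $G\setminus A$ have distinct labels.
\end{proof}

In the two remaining constructions, a single large value of $f$ will separate
the orbits. We have to arrange that most orbits meet such a value early
enough. This is done greedily, with the following lemma, in which $D$ stands
for the points that remain to be treated and $F$ for the room already used.

\begin{lem}
\label{lem:cover}
Let $m(Y)>0$ and $\epsilon\in(0,1)$, and set $\kappa=\epsilon m(Y)/5$. There
is $\ell_0\geq 1$ with the following property. If $\ell\geq\ell_0$,
$m(D)\geq\epsilon$ and $m(F)\leq\kappa$, there is a set
$C\subset Y\setminus F$ with $m(C)\geq\kappa/\ell$ such that
\[
  m\Bigl(D\cap\bigcup_{n=1}^\ell T^{-n}E\Bigr)\geq\kappa\ell\,m(E)
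  \quad\text{for all measurable $E\subset C$.}
\]
\end{lem}
\begin{proof}
By the ergodic theorem, there is $\ell_0$ such that
$\frac1\ell\sum_{n=1}^\ell1_Y\circ T^n$ is within $\kappa$ of $m(Y)$ in $L^1$
for $\ell\geq\ell_0$. Let $\hat T$ be the transfer operator of $T$, and let
$\psi=\frac1\ell\sum_{n=1}^\ell\hat T^n1_D$. Then $0\leq\psi\leq1$ and
\[
  \int_Y\psi\dd m=\int_D\frac1\ell\sum_{n=1}^\ell1_Y\circ T^n\dd m
  \geq m(D)m(Y)-\kappa\geq4\kappa.
\]
Hence $Y\cap\{\psi\geq\kappa\}$ has measure at least $3\kappa$. Remove from it
$F$ and the complement of a Rokhlin tower of height $\ell$ with
$\delta=\kappa$. What is left meets some level in a set $C$ of measure at
least $\kappa/\ell$. For $E\subset C$, the sets $T^{-n}E$, $1\leq n\leq\ell$,
are disjoint. The measure in the statement is therefore
$\ell\int_E\psi\dd m\geq\kappa\ell\,m(E)$.
\end{proof}

Infinite entropy is used through the existence of many long intervals of small
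mass. All intervals below are of the form $[a,b)$.

\begin{lem}
\label{lem:intervals}
Assume that $H(\nu)=\infty$, and let $K\geq2$ be an integer. There are
integers $\ell_i\to\infty$ and disjoint intervals $I_i$ of length
$3K^{\ell_i}$, with middle thirds $I_i'$, such that
\[
  \nu(I_i)\leq4^{-\ell_i}\quad\text{and}\quad\sum_i\ell_i\,\nu(I_i')=\infty.
\]
\end{lem}
\begin{proof}
For $s\geq0$, say that the cell $[j,j+1)$ has type $s$ if
$2^{-4^{s+1}}<q_j\leq2^{-4^s}$. There are finitely many cells of type $s$. Let
$p_s$ be their total mass. As $H(\nu)=\infty$, the series $\sum4^sp_s$
diverges. It still diverges along the even integers or along the odd ones, and
we only consider $s$ of that parity. Fix $\delta>0$ with
$(4K)^\delta\leq2^{1/4}$ and let $L_s=\lfloor\delta4^s\rfloor$. Then $4^{L_s}$
and $K^{L_s}$ are both at most $2^{4^{s-1}}$.

We select intervals by induction on $s$. Among the intervals
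$[(a-1)K^{L_s},(a+2)K^{L_s})$, $a\in\Z$, those for which $a$ is in a given
class modulo $3$ form a partition of $\R$. Choose a class whose middle thirds
contain cells of type $s$ of total mass at least $p_s/3$. The candidates are
the intervals of this class whose middle third contains a cell of type $s$. We
discard a candidate if its mass exceeds $4^{-L_s}$, or if it meets an interval
selected earlier. We select the others, and set $\ell_i=L_s$ for them.

At most $4^{L_s}$ candidates are discarded for the first reason. The number of
intervals selected earlier is at most the number of cells of type $\leq s-2$,
hence at most $2^{4^{s-1}}$. None is longer than a candidate, so each meets at
most two candidates. Altogether, at most $3\cdot2^{4^{s-1}}$ candidates are
discarded. In the middle third of each one, the cells of type $s$ have total
mass at most $K^{L_s}2^{-4^s}$. The middle thirds selected at step $s$ have
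therefore total mass at least $p_s/3-3\cdot2^{-4^s/2}$. Multiplying by $L_s$
and summing over $s$ gives a divergent series. Finally $\ell_i\to\infty$, as
each step selects finitely many intervals.
\end{proof}

\begin{lem}
\label{lem:dense_tail}
Assume that $H(\nu)=\infty$, that $A\in\cT$ and that $R_n=K^n$ for an integer
$K\geq2$. Then the $(R,\epsilon)$-separating functions for $(A,A^c)$ are dense
in $\cM_\nu$.
\end{lem}
\begin{proof}
Let $\kappa,\ell_0$ be given by Lemma~\ref{lem:cover} for $Y=X$, and let
$\eta\in(0,\kappa)$. After dropping finitely many of the intervals of
Lemma~\ref{lem:intervals}, we have
\[
  \sum_i\nu(I_i)\leq\eta,\qquad\ell_i\geq\ell_0,\qquad
  \nu(I_i)\leq2^{-\ell_i}\kappa/\ell_i.
\]
We construct disjoint sets $E_i$ and subsets $E_i'\subset E_i$, of measures
$\nu(I_i)$ and $\nu(I_i')$. Suppose this is done for the indices $k<i$, and
let
\[
  D_i=X\setminus\bigcup_{k<i}\bigcup_{n=1}^{\ell_k}T^{-n}E_k'.
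\]
If $m(D_i)<\epsilon$, we stop. Otherwise, Lemma~\ref{lem:cover} with $D=D_i$,
$F=\bigcup_{k<i}E_k$ and $\ell=\ell_i$ gives a set $C$. The functions
$a_{-1},\dots,a_{-\ell_i}$ of~\eqref{eq:past} are all constant on some subset
of $C$ of measure at least $2^{-\ell_i}\kappa/\ell_i$. We choose
$E_i'\subset E_i$ inside this subset. Then
\[
  m(D_{i+1})\leq m(D_i)-\kappa\ell_i\,\nu(I_i').
\]
As $\sum\ell_i\,\nu(I_i')=\infty$, the construction stops at some index $p$.

Apply Lemma~\ref{lem:rearrange} to the sets $I_i'$ and $I_i\setminus I_i'$,
$i<p$. Within distance $2\eta$ of any element of $\cM_\nu$, we get
$f\in\cM_\nu$ with $f^{-1}(I_i')=E_i'$ and $f^{-1}(I_i)=E_i$ for $i<p$ (the
inclusions are equalities, since the measures agree). Let $G=X\setminus D_p$
and $N=\max_{i<p}\ell_i$. Take $x\in G\cap A$ and $y\in G\setminus A$. There
are $i<p$ and $1\leq n\leq\ell_i$ with $T^nx\in E_i'$. As $a_{-n}$ is constant
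on $E_i$, while $a_{-n}(T^nx)=1$ and $a_{-n}(T^ny)=0$, the point $T^ny$ is not
in $E_i$. Thus $f(T^nx)\in I_i'$ and $f(T^ny)\notin I_i$, so that
$\abs{f(T^nx)-f(T^ny)}>K^{\ell_i}\geq K^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
For $k\geq2$, set $R^{(k)}_n=k$ if $H(\nu)<\infty$, and $R^{(k)}_n=k^n$ if
$H(\nu)=\infty$. By Lemmas~\ref{lem:dense_pinsker} and~\ref{lem:dense_tail}, a
generic $f$ is $(R^{(k)},2^{-k})$-separating for $(A_i,A_i^c)$, for all $k$
and all $i\leq k$. Fix such an $f$. Let $G_k$ be the intersection of the $k$
corresponding sets $G$, and let $N_k$ be a strictly increasing sequence
bounding the corresponding integers $N$. Since $m(G_k^c)\leq k2^{-k}$, the set
$X_f=\liminf G_k$ has full measure. Define a nondecreasing rate by
$r(n)=\min\{k\geq2: n\leq N_k+1\}$.

Let $x,y$ be as in the statement. For every large $k$, there is
$1\leq n_k\leq N_k$ with
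\begin{equation}
\label{eq:jump}
  \abs{\Delta_{n_k+1}f(x,y)-\Delta_{n_k}f(x,y)}
  =\abs{f(T^{n_k}x)-f(T^{n_k}y)}>R^{(k)}_{n_k}\geq k.
\end{equation}
In particular $n_k\to\infty$, and $\abs{\Delta_nf(x,y)}>R^{(k)}_{n_k}/2$ for
$n=n_k$ or $n=n_k+1$. As $r(n)\leq k$ for both values of $n$, this proves (1).
When $R_n^{(k)}=k^n$, it gives $\abs{\Delta_nf(x,y)}^{1/n}\geq\sqrt{k/2}$,
which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}(2)]
If the series converges for all $c$, the Borel--Cantelli Lemma
gives~\eqref{eq:growth}, and~\cite[Corollary~1.3]{gouezel} applies. Suppose
that it diverges for some $c>0$. Let $\theta$ be a nonconstant eigenfunction
of $T$, of modulus one. Choose sets $A,A'$ of positive measure such that
$\theta(A)$ and $\theta(A')$ are at distance $d>0$, and a set $Y$ of positive
measure such that $\theta(Y)$ has diameter $<d$. As
$\abs{\theta(T^nx)-\theta(T^ny)}$ does not depend on $n$, the orbits of
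$x\in A$ and $y\in A'$ are never in $Y$ at the same time.

Fix $k\geq2$ and $\epsilon\in(0,1)$, and set $R_n=R_n^{(k)}=k+cr(n+1)/2$. We
claim that the $(R,\epsilon)$-separating functions for $(A,A')$ are dense. Let
$\kappa,\ell_0$ be given by Lemma~\ref{lem:cover} for $Y$, and let
$\eta\in(0,\kappa)$. Choose $M$ such that $V=\{\abs{t}>M\}$ satisfies
$\nu(V)\leq\eta$, and let $V_\ell=\{M+R_\ell<\abs{t}\leq M+R_{\ell+1}\}$. As
$M+R_n\leq cr(n+1)$ for large $n$,
\[
  \sum_{\ell\geq1}\ell\,\nu(V_\ell)=\sum_{n\geq1}\nu(\abs{t}>M+R_n)=\infty.
\]
We apply Lemma~\ref{lem:cover} successively for $\ell=\ell_0,\ell_0+1,\dotsc$,
with $F=\bigcup_{\ell_0\leq j<\ell}E_j$ and
\[
  D=X\setminus\bigcup_{\ell_0\leq j<\ell}\bigcup_{n=1}^jT^{-n}E_j,
\]
as long as $m(D)\geq\epsilon$. At each step we choose $E_\ell\subset C$ of
measure $\min(\nu(V_\ell),\kappa/\ell)$. This decreases $m(D)$ by at least
$\kappa\min(\ell\,\nu(V_\ell),\kappa)$, which is not summable. So we reach
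$m(D)<\epsilon$ after finitely many steps, and we set $G=X\setminus D$.

Apply Lemma~\ref{lem:rearrange} to the pairs $(V_\ell,E_\ell)$ that have been
used, together with the rest of $V$, paired with the empty set. Within
distance $2\eta$ of any element of $\cM_\nu$, we obtain $f\in\cM_\nu$ with
$\abs{f}>M+R_\ell$ on $E_\ell$ and $\abs{f}\leq M$ outside $Y$. If
$x\in G\cap A$ and $y\in G\cap A'$, there are $1\leq n\leq\ell$ with
$T^nx\in E_\ell\subset Y$. Then $T^ny\notin Y$, and
$\abs{f(T^nx)-f(T^ny)}>R_\ell\geq R_n$. The claim is proved.

By Baire's Theorem, some $f\in\cM_\nu$ is $(R^{(k)},2^{-k})$-separating for
$(A,A')$ for all $k$. As in the previous proof, \eqref{eq:jump} holds for all
$x\in A$ and $y\in A'$ in a set of full measure and all large $k$. Since $r$
is nondecreasing, it yields $\limsup\abs{\Delta_nf(x,y)}/r(n)\geq c/4$. Hence
$m(\cdot\mid A)$ and $m(\cdot\mid A')$ are not $(f,r)$-equivalent.
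\end{proof}

\end{document}
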